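\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Grdab}{G^{r,\alpha,\beta}_d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
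\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title{Genera of Brill-Noether curves by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan, L\'opez Mart\'in, Pflueger and Teixidor i Bigas on one-dimensional spaces of linear series with ramification imposed at two points of a general curve. The space is the zero locus of a transverse section of a vector bundle on a tower of projective bundles over the Jacobian, and its genus is read off from the adjunction formula. The proof includes the dimension and smoothness of the space, and is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge 1$ over an algebraically closed field, with distinct marked points $p,q$. Choose $r,d\ge0$ with $g-d+r\ge 0$, put $k=r+1$, and choose integers
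\[
0\le\alpha_1\le\dots\le\alpha_k,\qquad \beta_1\ge\dots\ge\beta_k\ge 0.
\]
The linear series of rank $r$ and degree $d$ on $X$ whose ramification is at least $\alpha$ at $p$ and at least $\beta$ at $q$ form a projective scheme $\Grdab(X,p,q)$. Its expected dimension is
\[
\rho=g-n,\qquad\text{where } n=k(g-d+r)+|\alpha|+|\beta|.
\]
When $\rho=1$ and no ramification is imposed, this scheme is a curve for general $X$, and Eisenbud-Harris \cite{eh-kodaira} and Pirola \cite{pirola} found its genus.

With ramification, the answer involves the skew shape $\sigma$ with $n$ boxes whose $i^{th}$ row, for $1\le i\le k$, occupies the columns $c$ with $-\alpha_i<c\le g-d+r+\beta_i$. Let $f^\sigma$ be the number of its standard fillings. Raising $\alpha_i$ by one adds a box at the left end of row $i$, giving a shape ${}^i\sigma$. Raising $\beta_i$ by one adds a box at the right end, giving $\sigma^i$. If the altered sequence is no longer monotone, the corresponding number $f^{{}^i\sigma}$ or $f^{\sigma^i}$ is defined to be $0$.

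\begin{thm}\label{t:main}
If $\rho=1$ and $(X,p,q)$ is general, then $\Grdab(X,p,q)$ is a smooth curve of arithmetic genus
\begin{equation}\label{eq:main}
1+(r+1)(n+1)f^\sigma+\sum_{i=1}^{r+1}(r+1-i)f^{{}^i\sigma}-\sum_{i=1}^{r+1}(r+2-i)f^{\sigma^i}.
\end{equation}
\end{thm}

This is the main theorem of Chan, L\'opez Mart\'in, Pflueger and Teixidor i Bigas \cite[Theorem 1.2]{clpt}, who state it with ``at most nodes'' in place of ``smooth.'' They determine the scheme of limit linear series on an elliptic chain, count its nodes using random staircase paths, and invoke a flatness theorem of Murray and Osserman. Chan-Pflueger \cite{cp-euler} extended that method to all $\rho$, and Bud-Haburcak \cite{bh} recently gave a recursive version for covers with one marked point. Anderson-Chen-Tarasca \cite{act} instead obtain the Euler characteristic from a determinantal formula for degeneracy loci in $K$-theory. They take the dimension as input, so to recover the whole theorem one combines their work with a smoothness theorem such as those of \cite{cop,pflueger,teixidor}.

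Our proof needs no scheme of limit linear series, no $K$-theory or degeneracy locus formula, and no results on singularities of Schubert varieties. We choose one flag of sections satisfying the conditions at $p$ and another satisfying the conditions at $q$, and ask that they span the same space. This is the vanishing of a single section of a vector bundle on a tower of projective bundles. Sections~\ref{sec:petri} and~\ref{sec:zero} show that the section is transverse to zero. Section~\ref{sec:numbers} evaluates the tautological classes on its zero locus by Cauchy's determinant; their degrees are exactly the numbers $(n+1)f^\sigma$, $f^{{}^i\sigma}$ and $f^{\sigma^i}$. In Section~\ref{sec:final}, formula \eqref{eq:main} follows from adjunction and one cofactor expansion. Beyond foundational material, we quote only the Chern classes of Picard bundles and the determinants of Cauchy and Aitken.

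Several of the ideas are borrowed. Proposition~\ref{p:petri} is Pflueger's coupled Petri theorem \cite{pflueger}. We prove it in full by a shortened form of his argument, which descends from \cite{eh-petri,welters}. Its use to obtain transversality follows the theory of versal flags in \cite{cp-richardson,pflueger}. The towers are those of Kempf-Laksov \cite{kempf-laksov}, and their push-forward rule appears in \cite{dp}; related resolutions are used in \cite{act-motivic,li}. Proposition~\ref{p:numbers} is a two-pointed analogue of the Harris-Tu formula \cite{ht}, and its case $u=v=0$ also follows from \cite{act}. What we add is the computation on the two towers at once, and the direct passage from it to \eqref{eq:main}.

\bigskip
\noindent{\bf Notational conventions.}
\begin{itemize}
\item Sequences are indexed from $1$ to $k$, like the rows of $\sigma$. We set
\[
a_i=\alpha_i+i-1,\qquad b_j=\beta_j+k-j,\qquad m_{ij}=g-d+a_i+b_j .
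\]
Thus $a$ and $b$ are the imposed vanishing orders, and $\sum_i m_{ii}=n$.
\item We take $1/m!=0$ for $m<0$.
\item In Theorem~\ref{t:main}, a curve is a nonempty projective scheme of pure dimension one, and its arithmetic genus is $1-\chi(\cO)$. For the separate question of connectedness, see \cite{osserman}.
\end{itemize}

\section{The Petri map of a twice-pointed curve}\label{sec:petri}

This section contains the only place where the generality of $(X,p,q)$ is used.

\begin{defn}
Let $L$ be a line bundle on a smooth twice-pointed curve $(X,p,q)$, and let $U=X\setminus\{p,q\}$. A \emph{tensor} is an element
\[
\tau\in\Gamma(U,L)\otimes\Gamma(U,\omega_X\otimes L^{-1}),
\]
and $\mu(\tau)\in\Gamma(U,\omega_X)$ is its image under multiplication. Using a coordinate $z$ and generators of the two bundles at $p$, expand $\tau=\sum c_{uv}\,z^u\otimes z^v$, and set $\ord_p\tau=\min\{u+v: c_{uv}\neq0\}$. Define $\ord_q\tau$ in the same way.
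\end{defn}

The number $\ord_p\tau$ does not depend on the choices, since it is the order at $(p,p)$ of $\tau$ viewed as a rational section on $X\times X$.

\begin{lemma}\label{l:elliptic}
Suppose that $X$ is rational, or that $X$ is elliptic and $p-q$ is not torsion. If $\tau$ is a nonzero tensor with $\ord_p\tau\ge0$ and $\ord_q\tau\ge-1$, then $\mu(\tau)\neq0$.
\end{lemma}

\begin{proof}
Any two flags in a finite-dimensional vector space are split by a common basis. So we may write $\tau=\sum c_{ij}\,s_i\otimes t_j$, where the $s_i$ have distinct orders at $p$ and distinct orders at $q$, and so do the $t_j$. The lowest terms of the $s_i\otimes t_j$ are then distinct monomials, at $p$ and at $q$. Hence whenever $c_{ij}\ne0$, the differential $s_it_j$ is regular at $p$ and has at most a simple pole at $q$. By the residue theorem it is regular everywhere. Thus $X$ is elliptic, and $s_i$ and $t_j$ have no zeros on $U$. As $p-q$ is not torsion, every unit on $U$ is constant. So only one $s_i$ and one $t_j$ occur, and $\mu(\tau)=c_{ij}s_it_j\neq0$.
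\end{proof}

We now construct a generic curve. Over an algebraically closed extension $\kappa_0$ of the ground field, take a chain of $g$ elliptic curves, with $p$ on the first and $q$ on the last, such that the two special points of each component differ by a non-torsion class. Its universal deformation has base $\kappa_0[[T_1,\dots,T_{3g-1}]]$. Let $\kappa$ be an algebraic closure of $\kappa_0(\xi_1,\dots,\xi_{3g-1})$, where the $\xi_j$ are indeterminates. Put $R=\kappa[[\pi]]$ and $K=\kappa((\pi))$, with valuation $\val$. The substitution $T_j\mapsto\xi_j\pi$ gives a family $\cX$ over $R$. This substitution is injective, so the geometric generic fiber of $\cX$ is smooth and lies over the generic point of the irreducible stack $\cM_{g,2}$. \emph{From now on $(X,p,q)$ is this curve over $\overline K$.}

\begin{prop}\label{p:petri}
Let $L$ be any line bundle on $X$. If $\tau$ is a nonzero tensor with $\ord_p\tau\ge0$ and $\ord_q\tau\ge0$, then $\mu(\tau)\neq0$.
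\end{prop}

\begin{proof}
Replace $K$ by a finite extension over which $L$ and $\tau$ are defined, and resolve the singularities $zw=\pi^m$ of the total space. Now $\cX$ is regular, and its special fiber is a reduced chain $C_1,\dots,C_\ell$, running from $p$ to $q$, of curves as in Lemma~\ref{l:elliptic}. Extend $L$ to a line bundle $\cL$ on $\cX$, and extend $\omega_X\otimes L^{-1}$ to $\omega_{\cX/R}\otimes\cL^{-1}$.

In a finite-dimensional $K$-space of sections of either bundle over $U$, those with no pole along $C_i$ form an $R$-lattice, and a basis of this lattice restricts to linearly independent rational sections on $C_i$. Writing $\tau$ in such bases, we find an integer $\nu_i$ such that $\pi^{-\nu_i}\tau$ restricts to a nonzero tensor for the line bundle $\cL|_{C_i}$, where $C_i$ is marked at its two special points. Scale $\tau$ so that $\min_i\nu_i=0$. Let $i$ be the \emph{first} index with $\nu_i=0$, and let $\bar\tau$ be the restriction of $\tau$ to $C_i$.

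Consider a node where $C_i$ meets a neighbor $C_j$. The completed local ring of $\cX$ is $\kappa[[z,w]]$, with $zw=\pi$ and with $z$ a coordinate on $C_i$. In terms of local generators, sections over $U$ lie in $\kappa[[z,w]][1/\pi]$. Substituting $w=\pi/z$ expands each of them as $\sum_{u\in\mathbb Z}c_uz^u$ with $c_u\in K$. If the section has no pole along $C_i$, then all $c_u$ lie in $R$, and reduction modulo $\pi$ gives its Laurent series on $C_i$. The same holds for $w$ and $C_j$. So if we write
\[
\tau=\sum c_{uv}\,z^u\otimes z^v=\sum c_{uv}\pi^{u+v}\,w^{-u}\otimes w^{-v},
\]
then the first series reduces to $\bar\tau$, and the second shows that $\val(c_{uv})+u+v\ge\nu_j$. Every term that survives in $\bar\tau$ therefore has $u+v\ge\nu_j$. A generator of $\omega_{\cX/R}$ has a simple pole at the node as a differential on $C_i$, so $\bar\tau$ has order at least $\nu_j-1$ there. This bound is at least $0$ for $j=i-1$, and at least $-1$ for $j=i+1$.

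If $C_i$ meets the section $p$ or $q$, then $\bar\tau$ has order at least $0$ at that point, since its expansion in a local equation of the section is the reduction of that of $\tau$. Thus Lemma~\ref{l:elliptic} applies to $\bar\tau$ in all cases. It shows that $\mu(\tau)$ restricts to $\mu(\bar\tau)\neq0$.
\end{proof}

\section{Linear series as a zero locus}\label{sec:zero}

In this section we identify $G=\Grdab(X,p,q)$ with a smooth zero locus. No assumption on $\rho$ is made before Corollary~\ref{c:iso}.

Let $J=\Pic^d(X)$, let $\cL$ now be the Poincar\'e bundle on $X\times J$ that is trivial on $\{p\}\times J$, and let $\pr$ be the projection to $J$. For $N\gg0$ put
\[
\cE=\pr_*\cL(Np+Nq),\qquad \cP_i=\pr_*\cL(Nq-a_ip),\qquad \cQ_i=\pr_*\cL(Np-b_iq).
\]
Then $\cE$ is a vector bundle with subbundles $\cP_1\supset\dots\supset\cP_k$ and $\cQ_1\subset\dots\subset\cQ_k$, and
\[
e:=\rk\cE=d+2N+1-g,\qquad \rk\cP_i=e-N-a_i,\qquad \rk\cQ_i=e-N-b_i .
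\]
With its usual determinantal scheme structure (compare \cite[IV.3]{acgh}), $G$ parametrizes the rank $k$ subbundles $\cV\subset\cE$ such that
\begin{equation}\label{eq:ranks}
\rk(\cV\to\cE/\cP_i)\le i-1,\qquad \rk(\cV\to\cE/\cQ_i)\le k-i\qquad(1\le i\le k).
\end{equation}
Note that the conditions for $\cP_1$ and $\cQ_k$ force the sections in $\cV$ to have no poles.

\begin{defn}
Let $Y\to J$ parametrize pairs of flags
\[
0=\cV_{k+1}\subset\cV_k\subset\dots\subset\cV_1,\qquad 0=\cW_0\subset\cW_1\subset\dots\subset\cW_k
\]
of subbundles $\cV_i\subset\cP_i$ and $\cW_i\subset\cQ_i$ such that $\cA_i=\cV_i/\cV_{i+1}$ and $\cB_i=\cW_i/\cW_{i-1}$ are line bundles. Let $\zeta$ be the natural section of $\cV_1^\vee\otimes(\cE/\cW_k)$. Its zero scheme $Z\subset Y$ is the locus where $\cV_1=\cW_k$.
\end{defn}

We can build $Y$ by choosing the lines $\cA_i\subset\cP_i/\cV_{i+1}$ for $i=k,\dots,1$, and the lines $\cB_i\subset\cQ_i/\cW_{i-1}$ for $i=1,\dots,k$. So $Y$ is a tower of projective bundles over $J$, and its tangent bundle has a filtration with quotients
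\begin{equation}\label{eq:tangent}
T_J,\qquad \cA_i^\vee\otimes(\cP_i/\cV_i),\qquad \cB_i^\vee\otimes(\cQ_i/\cW_i)\qquad(1\le i\le k).
\end{equation}
Adding the ranks gives $\dim Y-k(e-k)=g-\sum_i m_{ii}=\rho$.

\begin{prop}\label{p:transverse}
The section $\zeta$ is transverse to zero. Hence $Z$ is smooth of dimension $\rho$ at each of its points, and is empty if $\rho<0$.
\end{prop}

\begin{proof}
Fix a closed point of $Z$ over $L\in J$. Write $E,P_i,Q_i,V_i,W_i$ for the fibers there, and put $V=V_1=W_k$. Let $\tau$ be a linear form on $\Hom(V,E/V)$ that kills the image of $d\zeta$. We must show that $\tau=0$. Through the surjection $\End(E)\to\Hom(V,E/V)$, regard $\tau$ as an element of $E\otimes E^\vee$, where $(s\otimes t)(\varphi)=t(\varphi(s))$.

\smallskip
\emph{Moving the flags.} If $\varphi\in\End(E)$ preserves every $P_i$, then applying $1+\eps\varphi$ to the flag $V_\bullet$, with $\eps^2=0$, gives a tangent vector to $Y$. The map $d\zeta$ sends it to the class of $\varphi$, so $\tau(\varphi)=0$. Write $\tau=\sum s_l\otimes t_l$, where $(s_l)$ is a basis of $E$ that splits the flag $P_\bullet$. Testing on the $\varphi$ that kill all basis vectors but one, we see that each nonzero term lies in some $P_i\otimes P_i^\perp$. Likewise, in a basis that splits $Q_\bullet$, each nonzero term lies in some $Q_j\otimes Q_j^\perp$. In particular $\tau\in E\otimes(P_k+Q_1)^\perp$, and so the two expansions show that
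\begin{equation}\label{eq:two}
\tau\in\sum_i P_i\otimes(P_i+Q_1)^\perp\qquad\text{and}\qquad\tau\in\sum_j Q_j\otimes(P_k+Q_j)^\perp .
\end{equation}
The exact sequence
\[
0\to L(-a_ip-b_jq)\to L(Nq-a_ip)\oplus L(Np-b_jq)\to L(Np+Nq)\to0
\]
identifies $E/(P_i+Q_j)$ with $H^1(L(-a_ip-b_jq))$. By Serre duality,
\[
(P_i+Q_j)^\perp=H^0\big(\omega_X\otimes L^{-1}(a_ip+b_jq)\big),\qquad\text{where } t(s)=\Res_p(st).
\]
So $\tau$ is a tensor in the sense of Section~\ref{sec:petri}, and \eqref{eq:two} gives $\ord_p\tau\ge0$ and $\ord_q\tau\ge0$.

\smallskip
\emph{Moving the line bundle.} Let $h\in\Gamma(U,\cO_X)$. Consider the first-order deformation of $L$ that equals $L[\eps]$ away from $p$ and $(1+\eps h)L[\eps]$ away from $q$. The fibers of $\cE,\cP_i,\cQ_j$ at this deformation are submodules $\tilde E,\tilde P_i,\tilde Q_j$ of $\Gamma(U,L)[\eps]$, and they surject onto $E,P_i,Q_j$. Lifting the two bases used above, we obtain linear maps $\varphi,\psi\colon E\to\Gamma(U,L)$ such that $1+\eps\varphi$ and $1+\eps\psi$ both map $E$ into $\tilde E$, the first taking each $P_i$ into $\tilde P_i$ and the second taking each $Q_j$ into $\tilde Q_j$. Thus
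\begin{equation}\label{eq:orders}
\ord_p(\varphi(s)-hs)\ge a_i\ \text{ for } s\in P_i,\qquad \ord_q\psi(s)\ge b_j\ \text{ for } s\in Q_j .
\end{equation}
The flags $(1+\eps\varphi)V_\bullet$ and $(1+\eps\psi)W_\bullet$ define a tangent vector to $Y$, which $d\zeta$ sends to the class of $\varphi-\psi\in\End(E)$. Writing $\tau=\sum s\otimes t$ and using the residue theorem, we get
\[
0=\tau(\varphi-\psi)=\sum\Res_p\big(\varphi(s)t\big)+\sum\Res_q\big(\psi(s)t\big).
\]
By bilinearity, each sum can be evaluated with either expansion in \eqref{eq:two}. By \eqref{eq:orders}, the first expansion shows that the first sum is $\Res_p(h\mu(\tau))$, and the second expansion shows that the second sum is $0$. So $\Res_p(h\mu(\tau))=0$ for all $h$. Since $h$ can have any order at $p$, this forces $\mu(\tau)=0$. Proposition~\ref{p:petri} now gives $\tau=0$.
\end{proof}

\begin{cor}\label{c:iso}
If $\rho\le1$, then $Z\cong G$.
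\end{cor}

\begin{proof}
On $Z$ the bundle $\cV_1=\cW_k$ satisfies \eqref{eq:ranks}, so it defines a morphism $Z\to G$. This is surjective, because a space $V$ with $\dim (V\cap P_i)\ge k+1-i$ and $\dim (V\cap Q_i)\ge i$ for all $i$ contains flags of the required kind. In particular, $G$ is empty for all data with $\rho<0$.

Let $(L,V)\in G$ have vanishing orders $a'_1<\dots<a'_k$ at $p$, so that $a'_j\ge a_j$ for all $j$. If $V\to E/P_i$ had rank less than $i-1$, we would have $a'_i>a'_{i-1}\ge a_i>a_{i-1}$. Then $(L,V)$ would lie in the scheme defined by $a'$ and $b$, whose expected dimension is at most $\rho-2<0$. This is impossible, and the same reasoning applies at $q$. So equality holds in \eqref{eq:ranks} at every point of $G$, while the larger minors vanish on $G$ by definition. The kernels of the maps in \eqref{eq:ranks} are therefore subbundles, and their formation commutes with base change. They are the only possible choices for $\cV_i$ and $\cW_i$, and they define the inverse morphism.
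\end{proof}

\section{Intersection numbers and Cauchy's determinant}\label{sec:numbers}

Our next goal is to evaluate on $Z$ the classes $x_i=-c_1(\cA_i)$ and $y_i=-c_1(\cB_i)$, together with the class $\theta$ of the theta divisor of $J$. We work with rational coefficients modulo numerical equivalence, which is respected by pull-back and push-forward between smooth projective varieties.

Recall that the direct image of a Poincar\'e bundle of degree at least $2g-1$, trivial along $p$, has total Chern class $\exp(-\theta)$, and that $\int_J\theta^g=g!$. See \cite[VII.4]{acgh}, or \cite{kleiman-laksov} and \cite[Example 14.4.5]{fulton} for arbitrary characteristic. Thus
\[
c(\cE)=c(\cP_i)=c(\cQ_i)=\exp(-\theta).
\]

\begin{prop}\label{p:numbers}
If $l,u_1,\dots,u_k,v_1,\dots,v_k$ are nonnegative integers with sum $\rho$, then
\[
\int_Z\theta^l\prod_i x_i^{u_i}y_i^{v_i}=g!\,\det\left(\frac1{(m_{ij}+u_i+v_j)!}\right)_{1\le i,j\le k}.
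\]
\end{prop}

\begin{proof}
Write $\theta^{[m]}=\theta^m/m!$, which is $0$ for $m<0$. Treat $\theta,x_i,y_i$ as indeterminates, and let $F\mapsto\langle F\rangle$ be the $\mathbb Q[\theta]$-linear operation that makes the replacements
\[
x_i^m\mapsto\theta^{[m+1-\rk\cP_i]},\qquad y_i^m\mapsto\theta^{[m+1-\rk\cQ_i]}\qquad(m\in\mathbb Z)
\]
for all $2k$ variables in each monomial.

On the bundle of lines in a vector bundle $\cF$, the class $c_1(\cO(1))^m$ pushes forward to the part of $c(\cF)^{-1}$ of degree $m+1-\rk\cF$ \cite[\S\S3.1--3.2]{fulton}. For $\cF=\cP_i/\cV_{i+1}$ we have $\rk\cF=\rk\cP_i-(k-i)$ and $c(\cF)^{-1}=\exp(\theta)\prod_{j>i}(1-x_j)$. So at this stage of the tower, we push forward by multiplying by $\prod_{j>i}(x_i-x_j)$ and making the replacement for $x_i$. The stages for the $y_i$ are similar. Altogether, a polynomial $F$ pushes forward from $Y$ to $J$ as
\[
\langle F\Delta\rangle,\qquad\text{where }\Delta=\prod_{i<j}(x_i-x_j)(y_j-y_i).
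\]

By Proposition~\ref{p:transverse}, $[Z]=\prod_i c_{e-k}\big(\cA_i^\vee\otimes(\cE/\cW_k)\big)$. The $i^{th}$ factor is the polynomial part of
\[
\frac{x_i^e\exp(-\theta/x_i)}{\prod_j(x_i-y_j)},
\]
expanded in descending powers of $x_i$. We may use the whole series instead. Indeed, a term with a negative power of $x_i$, once multiplied by $\Delta x_i^{u_i}$, has degree less than $k+\rho$ in $x_i$, and $\langle\ \rangle$ kills it because $N$ is large. By Cauchy's identity
\[
\frac{\Delta}{\prod_{i,j}(x_i-y_j)}=\det\left(\frac1{x_i-y_j}\right),
\]
the class $[Z]\prod_i x_i^{u_i}y_i^{v_i}$ therefore pushes forward to
\[
\left\langle\det\left(\frac{x_i^{e+u_i}\,y_j^{v_j}\exp(-\theta/x_i)}{x_i-y_j}\right)\right\rangle .
\]
In each term of the determinant, different factors involve different $x$'s and $y$'s, so the replacements can be made entry by entry. The $(i,j)$ entry is
\[
\sum_{m\ge0}y_j^{m+v_j}\,x_i^{e+u_i-m-1}\exp(-\theta/x_i).
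\]
The replacement for $x_i$ turns the coefficient of $y_j^{m+v_j}$ into the part of degree $N+a_i+u_i-m$ of $\exp(-\theta)\exp(\theta)=1$. So only $y_j^{N+a_i+u_i+v_j}$ survives, and it is replaced by $\theta^{[m_{ij}+u_i+v_j]}$. Now multiply the determinant by $\theta^l$ and use $\int_J\theta^g=g!$.
\end{proof}

Tableaux enter only through Aitken's formula \cite[Corollary 7.16.3]{stanley}. It says that a skew shape with $n$ boxes, whose $i^{th}$ row occupies the columns $\lambda'_i<c\le\lambda_i$ for nonincreasing sequences $\lambda'\le\lambda$, has $n!\det\big(1/(\lambda_j-j-\lambda'_i+i)!\big)$ standard fillings. For our shape this reads
\begin{equation}\label{eq:aitken}
f^\sigma=n!\,\det(1/m_{ij}!).
\end{equation}

\begin{cor}\label{c:degrees}
If $\rho=1$, then $\int_Z\theta=(n+1)f^\sigma$, $\int_Zx_i=f^{{}^i\sigma}$ and $\int_Zy_i=f^{\sigma^i}$.
\end{cor}

\begin{proof}
Here $g=n+1$. Compare Proposition~\ref{p:numbers} with \eqref{eq:aitken}, applied to $\sigma$, ${}^i\sigma$ and $\sigma^i$. If raising $\alpha_i$ or $\beta_i$ destroys monotonicity, then $a_i+1=a_{i+1}$ or $b_i+1=b_{i-1}$, respectively. The determinant then has two equal rows or columns, so it vanishes, as our convention requires.
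\end{proof}

\section{Proof of the main theorem}\label{sec:final}

It remains to apply the adjunction formula.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The schemes $\Grdab$ form a proper family over $\cM_{g,2}$. Nonemptiness, smoothness, dimension and $\chi(\cO)$ are unaffected by field extension, and pass from the generic fiber to all fibers over a dense open set. So it is enough to treat the curve $(X,p,q)$ of Section~\ref{sec:petri}.

By Proposition~\ref{p:transverse} and Corollary~\ref{c:iso}, $G=Z$ is smooth of pure dimension one. From here on, $\theta,x_i,y_i$ denote the degrees of these classes on $G$. Since $\theta=(n+1)f^\sigma>0$, the scheme $G$ is nonempty.

These degrees satisfy two linear relations. The first comes from $\cV_1=\cW_k$:
\begin{equation}\label{eq:first}
\sum_i x_i=\sum_i y_i .
\end{equation}
For the second, let $D_{ij}$ be the cofactors of the matrix $(1/m_{ij}!)$. Expanding the determinants of Proposition~\ref{p:numbers} along a row or a column gives
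\[
x_i=g!\sum_j\frac{D_{ij}}{(m_{ij}+1)!},\qquad y_j=g!\sum_i\frac{D_{ij}}{(m_{ij}+1)!},\qquad k\theta=g!\sum_{i,j}\frac{D_{ij}}{m_{ij}!}.
\]
Since $a_i+(g-d+1+b_j)=m_{ij}+1$, it follows that
\begin{equation}\label{eq:second}
\sum_i\big(a_ix_i+(g-d+1+b_i)y_i\big)=k\theta .
\end{equation}

By adjunction, $\deg\omega_G$ is the degree of the normal bundle $\cV_1^\vee\otimes(\cE/\cV_1)$ minus the degrees of the bundles \eqref{eq:tangent}. The bundle $T_J$ is trivial, and
\begin{align*}
\deg\cV_1^\vee\otimes(\cE/\cV_1)&=e\textstyle\sum_i x_i-k\theta,\\
\deg\cA_i^\vee\otimes(\cP_i/\cV_i)&=(e-N-a_i)x_i-\theta-\textstyle\sum_{j>i}(x_i-x_j),\\
\deg\cB_i^\vee\otimes(\cQ_i/\cW_i)&=(e-N-b_i)y_i-\theta-\textstyle\sum_{j<i}(y_i-y_j).
\end{align*}
Using \eqref{eq:first} and $2N-e=g-d-1$, we obtain
\[
\deg\omega_G=k\theta+\sum_i\big(a_ix_i+(g-d-1+b_i)y_i\big)+\sum_i(k+1-2i)(x_i-y_i).
\]
The first sum equals $k\theta-2\sum_i y_i$ by \eqref{eq:second}, and the second equals $2\sum_i(k-i)(x_i-y_i)$ by \eqref{eq:first}. Therefore
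\[
1-\chi(\cO_G)=1+\tfrac12\deg\omega_G=1+k\theta+\sum_i(k-i)x_i-\sum_i(k+1-i)y_i .
\]
By Corollary~\ref{c:degrees}, this is \eqref{eq:main}.
\end{proof}

\begin{remark}
The other two theorems in the introduction of \cite{clpt} come out as well. If $\rho=0$, then $G=Z$ is reduced, and it consists of $f^\sigma$ points by Proposition~\ref{p:numbers} and \eqref{eq:aitken}. If $\rho=1$ and $\alpha=\beta=0$, then all the $x_i$ and $y_i$ vanish except $x_k=y_1$, and \eqref{eq:second} gives $(g-d+2r+1)y_1=k\theta$. The genus is thus
\[
1+k(\theta-y_1)=1+\frac{(r+1)(g-d+r)}{g-d+2r+1}\,g\,f^\sigma ,
\]
where $\sigma$ is a rectangle. This is the formula of Eisenbud-Harris and Pirola.
\end{remark}

\begin{thebibliography}{99}

\bibitem{act} D. Anderson, L. Chen and N. Tarasca, \emph{$K$-classes of Brill-Noether loci and a determinantal formula}, arXiv:1705.02992.

\bibitem{act-motivic} D. Anderson, L. Chen and N. Tarasca, \emph{Motivic classes of degeneracy loci and pointed Brill-Noether varieties}, arXiv:2010.05928.

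\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{bh} A. Bud and R. Haburcak, \emph{Pointed Hurwitz-Brill-Noether theory}, arXiv:2610.38023.

\bibitem{clpt} M. Chan, A. L\'opez Mart\'in, N. Pflueger and M. Teixidor i Bigas, \emph{Genera of Brill-Noether curves and staircase paths in Young tableaux}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3405--3439.

\bibitem{cop} M. Chan, B. Osserman and N. Pflueger, \emph{The Gieseker-Petri theorem and imposed ramification}, arXiv:1804.00178.

\bibitem{cp-euler} M. Chan and N. Pflueger, \emph{Euler characteristics of Brill-Noether varieties}, arXiv:1708.09378.

\bibitem{cp-richardson} M. Chan and N. Pflueger, \emph{Relative Richardson varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{175} (2023).

\bibitem{dp} L. Darondeau and P. Pragacz, \emph{Gysin maps, duality and Schubert classes}, arXiv:1602.01983.

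\bibitem{eh-petri} D. Eisenbud and J. Harris, \emph{A simpler proof of the Gieseker-Petri theorem on special divisors}, Invent. Math. \textbf{74} (1983), 269--280.

\bibitem{eh-kodaira} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge 23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{ht} J. Harris and L. Tu, \emph{Chern numbers of kernel and cokernel bundles}, Invent. Math. \textbf{75} (1984), 467--475.

\bibitem{kempf-laksov} G. Kempf and D. Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem{kleiman-laksov} S. Kleiman and D. Laksov, \emph{Another proof of the existence of special divisors}, Acta Math. \textbf{132} (1974), 163--176.

\bibitem{li} S. Li, \emph{Relative Bott-Samelson varieties}, arXiv:2011.04814.

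\bibitem{osserman} B. Osserman, \emph{Connectedness of Brill-Noether loci via degenerations}, arXiv:1702.06967.

\bibitem{pflueger} N. Pflueger, \emph{Versality of Brill-Noether flags and degeneracy loci of twice-marked curves}, arXiv:2103.10969.

\bibitem{pirola} G. P. Pirola, \emph{Chern character of degeneracy loci and curves of special divisors}, Ann. Mat. Pura Appl. \textbf{142} (1985), 77--90.

\bibitem{stanley} R. Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{teixidor} M. Teixidor i Bigas, \emph{Brill-Noether loci with ramification at two points}, arXiv:2108.13469.

\bibitem{welters} G. Welters, \emph{A theorem of Gieseker-Petri type for Prym varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 671--683.

\end{thebibliography}

\end{document}
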